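\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{tikz}
\usetikzlibrary{automata,arrows}
\DontPrintSemicolon
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\SetKwProg{Proc}{procedure}{}{}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Definition,sibling=theorem,style=definition]{definition}

\newcommand{\AAA}{\mathcal{A}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\XXX}{\mathcal{X}}
\newcommand{\side}{\mathit{side}}
\DeclareMathOperator{\pred}{pred}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\key}{key}

\title{Sorting Finite Automata via Tries and Queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To index a finite automaton for pattern matching, one first sorts its states
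by the strings that reach them. Becker et al.\ (ESA 2023) gave
$O(|\delta|\log|Q|)$-time algorithms for two forms of this task, where $Q$
and $\delta$ are the states and the transitions: finding the Wheeler preorder
of a quasi-Wheeler NFA, and finding a minimum chain partition of the
smallest-width co-lex order of a DFA. Both algorithms extend the partition
refinement method of Paige and Tarjan.

We give simpler proofs of both theorems. The first turns out to need no
iterated refinement. We arrange the states in a trie by a graph search, sort
the trie, and break the remaining ties in one top-down pass. With elementary
tools this takes $O(|\delta|+|Q|\log|Q|)$ time. With a known tree-sorting
algorithm it takes optimal $O(|\delta|)$ time on integer alphabets. For the
second theorem we use one ordered partition and a first-in first-out queue of
two-way splits, which sort all infimum and supremum strings in a single run.
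\end{abstract}

\section{Introduction}

A text can be searched quickly once its prefixes have been sorted. For a
collection of strings given by a finite automaton, such as a pangenome graph,
one would like to sort the states instead. Conditional lower bounds rule out
efficient indexes for arbitrary labeled graphs~\cite{EMT21}, so this can work
well only for suitably structured automata.

Gagie et al.~\cite{GMS17} identified such a class. A \emph{Wheeler automaton}
has a total order of its states that follows the incoming labels and is
preserved along equally labeled transitions. Deciding whether an NFA has such
an order is NP-complete~\cite{GT19}, even with out-degree at most
three~\cite{Has26}. Alanko et al.~\cite{ADPP21} avoided this obstacle by
allowing ties between states that are equivalent in the coarsest
forward-stable partition. They computed the resulting preorder in
$O(|\delta|\cdot|Q|^2)$ time. Becker et al.~\cite{BCC23} named it the
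\emph{Wheeler preorder}, called the automata that have one
\emph{quasi-Wheeler}, and lowered the time to $O(|\delta|\log|Q|)$. Their
algorithm is still the one used in recent work~\cite{BGPT26}. (The
linear-time quotient construction of~\cite{Cot26} receives a Wheeler order as
part of its input.)

Cotumaccio and Prezza~\cite{CP21} extended indexing to all automata by means
of partial orders, called \emph{co-lex orders}. Their index is built from a
partition of the states into chains, and it is faster when there are fewer
chains. For DFAs, Kim et al.~\cite{KOP23} reduced the computation of an
optimal partition to sorting the infimum and the supremum of the strings
reaching each state. These can be sorted in $O(|Q|^2)$ time~\cite{Cot23} and,
by the second theorem of Becker et al., in $O(|\delta|\log|Q|)$ time.

Both proofs in~\cite{BCC23} rest on the algorithm of Paige and
Tarjan~\cite{PT87}. They inherit its two nested partitions, its three-way
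splits and its counters for pairs of a state and a block, and they add a rule
for choosing splitters that respects the order. For DFAs, this procedure is
run twice while transitions are pruned. A separate argument shows that the
pruned automata encode the infima and the suprema, and a doubling algorithm
then sorts the two families together.

\paragraph{Our contributions.}
We prove both theorems of~\cite{BCC23} from the definitions and without this
machinery. For the first we also obtain a better bound. Recall that
$|Q|\le|\delta|+1$ when all states are reachable.

\begin{restatable}{theorem}{thmNFA}\label{thm:nfa}
Given an NFA $\AAA=(Q,\delta,s)$, in $O(|\delta|+|Q|\log|Q|)$ time one can
compute a total preorder on $Q$ that is a Wheeler preorder if and only if
$\AAA$ is quasi-Wheeler, and decide whether this is the case. If the letters
are integers bounded by a polynomial in $|Q|$, then $O(|\delta|)$ time
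suffices.
\end{restatable}

The starting point is due to Alanko et al.~\cite{ADPP20}, who sort a Wheeler
\emph{DFA} by sorting a spanning tree. They point out that this fails for
NFAs, because the tree may reach several states by the same string. Our
observation is that these ties are easy to resolve. States tied on a string
$\alpha a$ all have a predecessor among the states tied on $\alpha$. Their
other predecessors may lie anywhere, but it only matters whether those come
before or after the states tied on $\alpha$, and the sorted tree already
tells us that. Ties can therefore be broken from the root downwards, even if
the automaton has cycles. To our knowledge, this argument and the linear
bound are new. The only external algorithm we use is the tree sorting of
Ferragina et al.~\cite{FLMM09}, and only for the last sentence of the theorem.

\begin{restatable}{theorem}{thmDFA}\label{thm:dfa}
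Given an input-consistent DFA $\AAA=(Q,\delta,s)$, a minimum chain partition
of its smallest-width co-lex order can be computed in $O(|\delta|\log|Q|)$
time.
\end{restatable}

Here we streamline the known method. We keep the reduction of Kim et
al.~\cite{KOP23}, the pruning idea of Becker et al.~\cite{BCC23}, and
Hopcroft's rule of processing the smaller half~\cite{Hop71}. The
simplification comes from processing splits in the order in which they were
made, much as in the level-by-level refinement of Cardon and
Crochemore~\cite{CC82}. The second partition of Paige and Tarjan is then just
an earlier value of the first, so it need not be stored and no splitter has
to be selected. One invariant, stated directly on the strings, proves
correctness. No doubling phase is needed.

\section{Notation and Preliminaries}\label{sec:prelim}

\paragraph{Orders.}
A \emph{total preorder} $\preceq$ is a reflexive and transitive relation in
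which any two elements are comparable. We write $u\sim v$ if $u\preceq v$ and
$v\preceq u$, and $u\prec v$ if $u\preceq v$ and $u\not\sim v$. The
\emph{classes} of $\preceq$ are those of $\sim$, and $\prec$ orders them
totally. The alphabet $\Sigma$ is totally ordered by $<$. Finite strings are
compared \emph{co-lexicographically}, that is, by the dictionary order of
their reversals. The empty string $\varepsilon$ is the smallest.

\paragraph{Automata.}
An NFA $\AAA=(Q,\delta,s)$ has a set $Q$ of states, a source $s\in Q$, and a
set $\delta_a(u)\subseteq Q$ of successors for each state $u$ and letter $a$.
It is a DFA if all these sets have size at most one. We let
$\delta_a(T)=\bigcup_{u\in T}\delta_a(u)$, write $|\delta|$ for the number of
transitions, and write $\pred(v)$ for the set of states with a transition
to $v$. The set of strings labeling walks from $s$ to $v$ is $S_v$.

We adopt the standing assumptions of~\cite{BCC23}. No transition enters $s$,
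every state is reachable from $s$, and every letter labels some transition.
Moreover, $\AAA$ is \emph{input-consistent}: all transitions entering a state
$v\ne s$ carry the same letter $\lambda(v)$. We set $\lambda(s)=\#$, a new
symbol smaller than all letters.

We work in the word RAM and replace the letters by their ranks, which are
smaller than $|Q|$. This takes $O(|\delta|+|Q|\log|Q|)$ time by sorting the
labels $\lambda(v)$, or $O(|\delta|)$ time by radix sort if they are
polynomially bounded integers.

\paragraph{Forward-Stable Partitions.}
A partition of $Q$ is \emph{forward-stable} if $\delta_a(T)$ is a union of
parts for every part $T$ and every letter $a$. Under our assumptions this is
equivalent to the following condition.
\begin{itemize}
\item[(F)] States in the same part have the same label, and their predecessor
sets meet the same parts.
\end{itemize}
The \emph{coarsest} forward-stable partition is the one with the fewest parts.

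\paragraph{Wheeler NFAs and Quasi-Wheeler NFAs.}
A \emph{Wheeler order} of an NFA is a strict total order $\prec$ on its states
in which the source comes first and, for all $u\in\delta_a(p)$ and
$v\in\delta_b(q)$:
\begin{itemize}
\item[(W1)] if $a<b$, then $u\prec v$;
\item[(W2)] if $a=b$, $p\prec q$ and $u\ne v$, then $u\prec v$.
\end{itemize}

\begin{definition}[\cite{BCC23}]
A total preorder $\preceq$ on $Q$ is a \emph{Wheeler preorder} if its classes
form the coarsest forward-stable partition and $\prec$ is a Wheeler order of
the automaton obtained by contracting each class to one state. An NFA that
has a Wheeler preorder is \emph{quasi-Wheeler}.
\end{definition}

We use this definition through (F) and the next lemma.

\begin{lemma}\label{lem:basic}
Let $\preceq$ be a Wheeler preorder and let $u\prec v$. Then
$\lambda(u)\le\lambda(v)$. If $\lambda(u)=\lambda(v)$, then
\begin{itemize}
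\item[(a)] $p\preceq q$ for all $p\in\pred(u)$ and $q\in\pred(v)$, and
\item[(b)] $\pred(u)\cup\pred(v)$ is not contained in a single class.
\end{itemize}
\end{lemma}
\begin{proof}
The first claim follows from (W1) and the position of the source. For (a),
$q\prec p$ would give $v\prec u$ by (W2). If (b) failed, then by (F) all
states in the classes of $u$ and $v$ would have the same label and would have
all their predecessors in one common class. Merging the classes of $u$ and
$v$ would preserve (F) and reduce the number of parts, a contradiction.
\end{proof}

\section{Trie Sorting for Wheeler Preorders of NFAs}\label{sec:nfa}

In this section we prove Theorem~\ref{thm:nfa}. We assign to every state $v$
a word $w(v)$ and an integer $r(v)$, and show that sorting by the pair
$(w(v),r(v))$ gives the Wheeler preorder whenever there is one.

\paragraph{Algorithm.}
Algorithm~\ref{alg:nfa} has three phases. The first is a breadth-first search
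that collects the states into \emph{groups}, which are the nodes of a trie.
Every state joins exactly one group, since it is reachable. Distinct groups
have distinct words, and every state other than $s$ has a predecessor in the
parent of its group. We write $w(v)$ for the word of the group of $v$. For
$v\neq s$, this word ends in $\lambda(v)$. The second phase sorts the groups
by their words.

The third phase ranks the states within each group. Once the states of a
group $P$ have received ranks $r(p)\in\{1,\dots,|P|\}$, we define the position
of an arbitrary state $p$ relative to $P$ as
\[
\pos_P(p)=
\begin{cases}
0 & \text{if } w(p)<w(P),\\
r(p) & \text{if } p\in P,\\
|P|+1 & \text{if } w(p)>w(P).
\end{cases}
\]
The states in a child of $P$ are ranked by the sum of the smallest and the
largest position of a predecessor. Figure~\ref{fig:example} shows an example.

\begin{algorithm}[ht]
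\caption{Sorting an NFA through a trie}\label{alg:nfa}
\Input{NFA $\AAA=(Q,\delta,s)$}
\Output{A total preorder on $Q$}
\tcp{Phase 1: build the trie}
create the group $\{s\}$ with word $\varepsilon$\;
\ForEach{group $P$, in order of creation}{
  \ForEach{letter $a$ such that $\delta_a(P)$ contains ungrouped states}{
    make these states a new group, a child of $P$, with word $w(P)a$\;
  }
}
\tcp{Phase 2: sort the trie}
sort the groups co-lexicographically by their words\;
\tcp{Phase 3: break the ties}
$r(s):=1$\;
\ForEach{group $P$, in order of creation, and each child $C$ of $P$}{
  $\key(v):=\min_{p\in\pred(v)}\pos_P(p)+\max_{p\in\pred(v)}\pos_P(p)$
    for all $v\in C$\;
  $r(v):=$ rank of $\key(v)$ among the distinct keys in $C$,
    for all $v\in C$\;
}
\Return the preorder that compares states by $w$, and then by $r$\;
\end{algorithm}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[->,>=stealth',semithick,auto,
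  every state/.style={minimum size=7mm}]
\node[state] (s) at (0,0) {$s$};
\node[state] (1) at (1.5,-1.5) {$1$};
\node[state] (2) at (3.5,0.7) {$2$};
\node[state] (3) at (3.5,-0.7) {$3$};
\node[state] (4) at (6,1.4) {$4$};
\node[state] (5) at (6,0) {$5$};
\node[state] (6) at (6,-1.4) {$6$};
\draw (s) edge node[swap] {$a$} (1) edge node {$b$} (2) edge node {$b$} (3);
\draw (1) edge node[swap] {$b$} (3);
\draw (2) edge node {$c$} (4) edge node {$c$} (5);
\draw (3) edge node[swap] {$c$} (5) edge node[swap] {$c$} (6);
\end{tikzpicture}
\caption{The groups are $\{s\}$, $\{1\}$, $\{2,3\}$ and $\{4,5,6\}$, with
words $\varepsilon<a<b<bc$. States $2,3$ get keys $2,3$, and then states
$4,5,6$ get keys $2,3,4$. States $5$ and $6$ are correctly separated although
$S_5=S_6=\{bc,abc\}$.}
\label{fig:example}
\end{figure}

\paragraph{Analysis.}
We first check that equivalent states are never separated. This holds for
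every NFA.

\begin{lemma}\label{lem:const}
The functions $w$ and $r$ are constant on each part of any forward-stable
partition.
\end{lemma}
\begin{proof}
We show by induction on the order of creation that every group is a union of
parts, on each of which $r$ is constant. By (F), $\{s\}$ is a part. Any other
group $C$ is obtained from a set $\delta_a(P)$ by removing earlier groups. As
$P$ is a union of parts, so is $\delta_a(P)$, and hence so is $C$. By the
induction hypothesis for $P$, the function $\pos_P$ is constant on each part
inside $P$. Once all groups are known to be unions of parts, which did not
involve $r$, it is also constant on each part outside $P$. By (F), states of
$C$ in the same part thus have the same key and the same rank.
\end{proof}

In the next two lemmas, $\preceq$ is a Wheeler preorder of $\AAA$. The first
is a variant of the known agreement between Wheeler orders and the strings
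reaching the states~\cite{ADPP20}.

\begin{lemma}\label{lem:words}
If $u\preceq v$, then $w(u)\le w(v)$.
\end{lemma}
\begin{proof}
We use induction on the length of $w(u)$. If $u\sim v$, apply
Lemma~\ref{lem:const}. Otherwise $\lambda(u)\le\lambda(v)$ by
Lemma~\ref{lem:basic}, and the claim is immediate if this inequality is
strict. So let $\lambda(u)=\lambda(v)=a$. There are $p\in\pred(u)$ and
$q\in\pred(v)$ with $w(u)=w(p)a$ and $w(v)=w(q)a$. Then $p\preceq q$ by
Lemma~\ref{lem:basic}(a), so $w(p)\le w(q)$ by induction, and
$w(u)\le w(v)$.
\end{proof}

\begin{lemma}\label{lem:ranks}
If $u\prec v$ and both states lie in the same group, then $r(u)<r(v)$.
\end{lemma}
\begin{proof}
We use induction on the depth of the group. There is nothing to prove for
$\{s\}$, so let $P$ be the parent of the group of $u$ and $v$. Observe that
$p\preceq q$ implies $\pos_P(p)\le\pos_P(q)$. If $p,q\in P$, this follows from
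the induction hypothesis and Lemma~\ref{lem:const}. Otherwise it follows from
Lemma~\ref{lem:words}. As $\lambda(u)=\lambda(v)$, Lemma~\ref{lem:basic}(a)
now gives
\[
\min_{p\in\pred(u)}\pos_P(p)\;\le\;\max_{p\in\pred(u)}\pos_P(p)\;\le\;
\min_{q\in\pred(v)}\pos_P(q)\;\le\;\max_{q\in\pred(v)}\pos_P(q).
\]
Hence $\key(u)<\key(v)$, unless all states of $\pred(u)\cup\pred(v)$ have the
same position. Suppose they do. One of them lies in $P$, so all of them lie
in $P$ and have the same rank. By the induction hypothesis they belong to a
single class, contradicting Lemma~\ref{lem:basic}(b).
\end{proof}

\thmNFA*
\begin{proof}
Let $\preceq$ be a Wheeler preorder. If $u\sim v$, the pairs $(w(u),r(u))$ and
$(w(v),r(v))$ are equal by Lemma~\ref{lem:const}. If $u\prec v$, the first
pair is smaller by Lemmas~\ref{lem:words} and~\ref{lem:ranks}. So the output
is $\preceq$. If $\AAA$ is not quasi-Wheeler, then by definition the output is
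not a Wheeler preorder. A direct $O(|\delta|)$-time test tells the two cases
apart (Appendix~\ref{app:test}).

Phase~1 scans the transitions leaving each group once and puts their
ungrouped targets into buckets by label, keeping a list of the non-empty
buckets. It takes $O(|\delta|)$ time, as words are represented only by the
trie. Phase~2 sorts a trie with at most $|Q|$ nodes. Prefix doubling does
this in $O(|Q|\log|Q|)$ time, and the algorithm of~\cite{FLMM09} in $O(|Q|)$
time (Appendix~\ref{app:trie}). After that, each value $\pos_P(p)$ takes
constant time, so all keys together take $O(|\delta|)$ time. The keys in the
children of $P$ lie in $\{0,\dots,2|P|+2\}$. One counting sort therefore
ranks the states of all these children, in time proportional to $|P|$ plus
their number. Over all $P$ this sums to $O(|Q|)$. Finally, we list the groups
in sorted order and the states of each group by rank.
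\end{proof}

On an input that is not quasi-Wheeler, the algorithm of~\cite{BCC23} still
returns the coarsest forward-stable partition, whereas ours may return a
coarser partition. Their theorem makes no claim about that partition.

\section{Queued Refinement for Width-Optimal Co-lex Orders of DFAs}
\label{sec:dfa}

A \emph{co-lex order} is a strict partial order $\prec$ on $Q$ that puts the
source first, satisfies (W1), and has the following property: if
$u\in\delta_a(p)$, $v\in\delta_a(q)$, $u\prec v$ and $p\ne q$, then
$p\prec q$. Its \emph{width} is the size of a largest antichain. For a DFA,
Cotumaccio and Prezza~\cite{CP21} showed that the co-lex order of smallest
width is given by
\[
u\prec_\AAA v\quad\Longleftrightarrow\quad
\alpha<\beta\ \text{ for all }\alpha\in S_u\text{ and }\beta\in S_v .
\]
Our task is to partition $Q$ into as few $\prec_\AAA$-chains as possible.

\paragraph{Outline.}
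As in~\cite{Cot23}, we reverse every string and pad it with $\#\#\#\cdots$.
This turns the co-lexicographic order into the lexicographic order on infinite
strings over $\Sigma\cup\{\#\}$. There every non-empty set has an infimum and
a supremum, obtained by choosing letters greedily. Let $x(v^-)$ and $x(v^+)$
be the infimum and the supremum of the image of $S_v$. For distinct states
$u$ and $v$, the sets $S_u$ and $S_v$ are disjoint by determinism. This gives
the criterion of Kim et al.~\cite{KOP23}:
\begin{equation}\label{eq:criterion}
u\prec_\AAA v\quad\Longleftrightarrow\quad x(u^+)\le x(v^-).
\end{equation}
Once the $2|Q|$ strings are sorted, a greedy scan finds a minimum chain
partition. It remains to sort them.

Form a graph on $V=\{v^-,v^+ : v\in Q\}$, where $v^-$ and $v^+$ have label
$\lambda(v)$. It has edges $p^-\to v^-$ and $p^+\to v^+$ for all
$p\in\pred(v)$, and loops at $s^-$ and $s^+$. We say that the nodes $v^-$
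\emph{prefer left} and the nodes $v^+$ \emph{prefer right}. Since
$S_v=\bigcup_{p\in\pred(v)}S_p\,\lambda(v)$ for $v\neq s$, every $z\in V$
satisfies
\begin{equation}\label{eq:rec}
x(z)=
\begin{cases}
\lambda(z)\cdot\min\{x(y):y\to z\} & \text{if $z$ prefers left,}\\
\lambda(z)\cdot\max\{x(y):y\to z\} & \text{if $z$ prefers right,}
\end{cases}
\end{equation}
where the dot denotes concatenation.

\paragraph{Algorithm.}
Algorithm~\ref{alg:dfa} maintains a partition $\PPP$ of $V$ into blocks,
arranged from left to right. Whenever a block is cut in two, the smaller half
is appended to a queue. When that half is removed from the queue, the cut is
pushed forward along the edges. A node with edges from both halves keeps only
the edges from the half it prefers.

\begin{algorithm}[ht]
\caption{Sorting infima and suprema}\label{alg:dfa}
\Input{The graph on $V$}
\Output{An ordered partition $\PPP$ of $V$}
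\Proc{\textsc{Split}$(T,\side)$}{
  \ForEach{block $D$ of $\PPP$ with $\emptyset\ne D\cap T\ne D$}{
    replace $D$ by $D\cap T$ and $D\setminus T$, with $D\cap T$ on the
      given side\;
    append to the queue the smaller of the two, and the side it is on\;
  }
}
$\PPP:=\langle V\rangle$, and the queue is empty\;
\lForEach{$a\in\Sigma\cup\{\#\}$, in increasing order}{%
  \textsc{Split}$(\{z:\lambda(z)=a\},\text{left})$}
\While{the queue is not empty}{
  remove the oldest entry $(B,\side)$ and set $T:=\emptyset$\;
  \ForEach{node $z$ with an edge from $B$}{
    \eIf{$z$ prefers $\side$, or all edges into $z$ come from $B$}{
      add $z$ to $T$ and delete the edges into $z$ from outside $B$\;
    }{
      delete the edges into $z$ from $B$\;
    }
  }
  \textsc{Split}$(T,\side)$\;
}
\Return $\PPP$\;
\end{algorithm}

\paragraph{Analysis.}
Let $\XXX$ be the partition obtained from $\langle V\rangle$ by making only
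those cuts whose entries have left the queue. Entries leave in the order in
which the cuts were made, so $\XXX$ is an earlier value of $\PPP$. In
particular, the oldest entry $(B,\side)$ in the queue describes the cut of a
block $S$ of $\XXX$ into $B$ and $S\setminus B$. When the queue is empty,
$\XXX=\PPP$. Throughout, $x$ denotes the strings defined by the input
automaton.

\begin{lemma}\label{lem:inv}
The following hold before and after every iteration of the while loop.
\begin{itemize}
\item[(1)] If the block of $z$ is to the left of the block of $z'$ in $\PPP$,
then $x(z)<x(z')$.
\item[(2)] Every node has an incoming edge, and \eqref{eq:rec} holds in the
current graph.
\item[(3)] For every block $D$ of $\PPP$, the nodes of $D$ have the same
label, and all edges entering them come from a single block of $\XXX$.
\end{itemize}
\end{lemma}
\begin{proof}
Initially $\PPP$ sorts the nodes by label and $\XXX=\langle V\rangle$, so the
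claims hold. Consider an iteration with entry $(B,\side)$, which cuts the
block $S$ of $\XXX$. By symmetry, assume that $\side$ is left. Then $B$ lies
to the left of $S\setminus B$ in $\PPP$, and (1) gives
\begin{equation}\label{eq:cut}
x(y)<x(y')\qquad\text{for all }y\in B\text{ and }y'\in S\setminus B .
\end{equation}
A block of $\PPP$ whose incoming edges come from another block of $\XXX$ is
not affected. So let $D$ be a block whose incoming edges come from $S$. A
node of $D$ loses edges only if it has edges from both $B$ and
$S\setminus B$, and then it loses those from the half it does not prefer. By
\eqref{eq:cut}, these do not attain the optimum in \eqref{eq:rec}, so (2) is
preserved. After the deletions, all edges into $D\cap T$ come from $B$ and all
edges into $D\setminus T$ come from $S\setminus B$. This is (3) for the new
partitions. Finally, the nodes of $D$ share their label, so \eqref{eq:rec} and
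\eqref{eq:cut} give $x(z)<x(z')$ for $z\in D\cap T$ and $z'\in D\setminus T$.
This is (1).
\end{proof}

\begin{lemma}\label{lem:sort}
Algorithm~\ref{alg:dfa} runs in $O(|\delta|\log|Q|)$ time. Its output lists
the nodes by increasing $x$, with two nodes in the same block exactly when
their strings are equal.
\end{lemma}
\begin{proof}
Each time a node is put into a queue entry, the size of its block at least
halves. So every node occurs in at most $\log_2|V|$ entries. An iteration
takes time proportional to $|B|$, plus the number of edges leaving $B$, plus
the number of edges deleted (Appendix~\ref{app:split}). As each edge is
deleted at most once, the total is $O(|\delta|\log|Q|)$.

At the end $\XXX=\PPP$. We show by induction on $k$ that the strings in any
one block agree on their first $k$ letters. This is trivial for $k=0$. By (3),
the nodes of a block have the same label and have all their predecessors in
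one block. So (2) extends the agreement from $k$ letters to $k+1$. Hence $x$
is constant on each block, and (1) completes the proof.
\end{proof}

By Lemma~\ref{lem:sort} and \eqref{eq:criterion}, the order $\prec_\AAA$ is
represented by one interval of block indices per state.
Appendix~\ref{app:chains} recalls how to split these intervals into the fewest
chains in $O(|Q|\log|Q|)$ time. This completes the proof of the second
theorem.

\thmDFA*

\appendix

\section{Deferred Material for Section~\ref{sec:nfa}}

\subsection{Sorting the Trie}\label{app:trie}

Label each group with the common label of its states, and let the root be its
own parent. Reading the labels upwards from a group gives its reversed word
followed by $\#\#\#\cdots$. We sort these strings by prefix
doubling~\cite{MM93}. Suppose that the groups are ranked by their first $k$
letters and that each group knows its $k$-th ancestor. For $k=1$ this is
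immediate. Radix sorting the pairs (own rank, rank of the $k$-th ancestor)
ranks the groups by their first $2k$ letters, and following the ancestor
pointer twice gives the $2k$-th ancestor. A round takes $O(|Q|)$ time. All
words are shorter than $|Q|$, so $\lceil\log_2|Q|\rceil$ rounds suffice.

For the linear bound we use the path-sorting algorithm of Ferragina et
al.~\cite[Theorem~2]{FLMM09} instead. Given a rooted tree with $t$ nodes whose
labels come from an integer alphabet of size $O(t)$, it sorts the nodes in
$O(t)$ time by the label sequences read from their parents up to the root. We
attach a dummy leaf to every group and read off the order of these leaves.

\subsection{Testing the Output}\label{app:test}

Let $Q_1,\dots,Q_k$ be the classes output by Algorithm~\ref{alg:nfa}, in
order. By construction $Q_1=\{s\}$, and the labels are constant on each class
and non-decreasing. For every state $v$, form the sorted list, without
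repetitions, of the indices of the classes that meet $\pred(v)$. One radix
sort of the transitions produces all lists. Then check, in $O(|\delta|)$ time,
that
\begin{itemize}
\item[(i)] states in the same class have equal lists, and
\item[(ii)] if $Q_i$ and $Q_{i+1}$ have the same label, then the last entry in
the list of $Q_i$ is at most the first entry in the list of $Q_{i+1}$.
\end{itemize}
A Wheeler preorder passes both checks, by (F) and Lemma~\ref{lem:basic}(a).
Conversely, (i) says that the output partition is forward-stable. By
Lemma~\ref{lem:const} every forward-stable partition refines it, so it is the
coarsest one. By transitivity, (ii) extends to all classes $Q_i,Q_j$ with
$i<j$ and the same label, which gives (W2) for the contracted automaton. The
source condition and (W1) hold by construction.

\section{Deferred Material for Section~\ref{sec:dfa}}

\subsection{Data Structure Details}\label{app:split}

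We use the standard array representation of a partition (see, e.g.,
\cite{VL08}). The blocks are consecutive intervals of an array, and each node
knows its position and its block. To perform \textsc{Split}$(T,\side)$, swap
the nodes of $T$ to the given end of their blocks. In each block that is
properly cut, give the swapped nodes a new block record. This takes $O(|T|)$
time. Later swaps stay inside blocks, so a queued set always occupies the same
interval, and a queue entry consists of two indices and a bit.

Each node stores its current in-degree and doubly linked lists of its incoming
and outgoing edges. An iteration marks $B$ and scans the edges leaving $B$,
counting how many of them enter each node. Comparing these counts with the
in-degrees determines $T$. For $z\in T$ we scan the incoming edges, each of
which either comes from $B$ or is deleted. The other deletions are made by
scanning the edges leaving $B$ again. Since $|T|$ is at most the number of
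edges leaving $B$, the iteration takes the time claimed in the proof of
Lemma~\ref{lem:sort}.

\subsection{Computing the Chain Partition}\label{app:chains}

This is the greedy interval coloring also used in~\cite{KOP23}. Let
$\ell(v)\le h(v)$ be the indices of the final blocks of $v^-$ and $v^+$. By
\eqref{eq:criterion}, distinct states satisfy $u\prec_\AAA v$ if and only if
$h(u)\le\ell(v)$. Process the states $v$ in lexicographic order of
$(\ell(v),h(v))$. If some chain ends in a state $u$ with $h(u)\le\ell(v)$,
append $v$ to it. Otherwise start a new chain. With the chain ends in a heap
ordered by $h$, this takes $O(|Q|\log|Q|)$ time.

Let $v$ be the state that starts the last chain, and let $U$ be the set of
ends of the other chains at that moment. Every $u\in U$ satisfies
$\ell(u)\le\ell(v)<h(u)$, so no state of $U$ precedes a state of $U\cup\{v\}$.
If $v\prec_\AAA u$ for some $u\in U$, then $\ell(u)=\ell(v)=h(v)<h(u)$, and
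$v$ would have been processed before $u$. Hence $U\cup\{v\}$ is an antichain
with one state from each chain, and no partition into fewer chains exists.

\end{document}
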